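\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[bottom=3cm, top=3cm, left=3.5cm, right=3.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathsf d}
\newcommand{\de}{\,\mathrm d}
\newcommand{\cd}{\mathsf{CD}}
\newcommand{\rcd}{\mathsf{RCD}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Ent}{Ent}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Singular points rule out the $\cd$ condition]{Singular points rule out the curvature-dimension condition: a short proof}
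\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The condition $\cd(K,N)$ of Lott, Sturm and Villani expresses a lower Ricci bound through optimal transport. Magnabosco and Rossi showed that it fails on almost-Riemannian manifolds that are $2$-dimensional or strongly regular. Rizzi and Stefani then extended this to every non-Riemannian sub-Riemannian manifold with a smooth positive measure. We give a short proof of both results, which starts from the definition of the $\cd$ condition and uses only calculus and ordinary differential equations. A curvature bound forces the flows of horizontal gradients to preserve the distribution, and H\"ormander's condition then leaves no room for singular points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Lott and Villani \cite{LV09} and Sturm \cite{Stu06a,Stu06b} defined lower Ricci bounds for metric measure spaces by asking that an entropy be convex along Wasserstein geodesics. The resulting condition $\cd(K,N)$ has the expected meaning on Riemannian manifolds, but it is incompatible with sub-Riemannian geometry. Juillet \cite{Jui21} proved this when the rank of the distribution is everywhere smaller than the dimension. His theorem leaves out \emph{almost-Riemannian manifolds}, where the rank drops only on a thin singular set $\Z$. For these, Magnabosco and Rossi obtained the following result.

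\begin{thm}[{\cite[Thm.\ 1.2]{MR23}}]
\label{thm:MR}
Let $M$ be a complete almost-Riemannian manifold with $\Z\neq\emptyset$, which is $2$-dimensional or strongly regular, and let $\m$ be a smooth positive measure on $M$. Then there are no $K\in\R$ and $N\in(1,\infty)$ for which $(M,\di,\m)$ is a $\cd(K,N)$ space.
\end{thm}

\noindent Their proof localizes the $\cd$ condition to the geodesics leaving a hypersurface, by means of the theorem of Cavalletti and Mondino \cite{CM17}, and expands the resulting densities near a characteristic point. Two later proofs give more. Rizzi and Stefani \cite{RS23} treat all sub-Riemannian structures and allow $N=\infty$. They identify the Sobolev spaces, obtain the Bakry--\'Emery inequality from the theory of $\rcd$ spaces, pass to the nilpotent approximation, and construct enough Killing fields there to make it commutative. Navarro and Pan \cite{NP26} allow any Radon measure of full support, for $N<\infty$. They combine the splitting theorem for $\rcd$ spaces with a blow-up theorem for sub-Riemannian geodesics.

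\medskip

The purpose of this paper is to show that, for smooth measures, none of these tools is needed. The argument consists of the implications
\[
\cd(K,N)\ \Longrightarrow\ \Gamma_2\geq K\,\Gamma\ \Longrightarrow\
\begin{array}{c}\text{flows of horizontal}\\ \text{gradients preserve }\D\end{array}
\ \Longrightarrow\ \D=TM,
\]
where $\D$ is the distribution and $\Gamma_2\ge K\,\Gamma$ is the pointwise Bakry--\'Emery inequality. The first comes from differentiating the entropy along one explicit smooth transport. The second is a discriminant inequality followed by Gronwall's lemma. The third is the usual construction of an integral manifold. No step depends on the shape of the singular set, so we obtain Theorem \ref{thm:MR} in the stronger form due to Rizzi and Stefani \cite[Cor.\ 1.7]{RS23}.

\begin{thm}
\label{thm:main}
Let $M$ be a complete sub-Riemannian manifold with a smooth positive measure $\m$. If $(M,\di,\m)$ is a $\cd(K,N)$ space for some $K\in\R$ and $N\in(1,\infty]$, then $\D_p=T_pM$ for every $p\in M$, that is, $\Z=\emptyset$.
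\end{thm}

\noindent Only the proof is offered as new, and its ingredients are classical. The second derivative of the entropy is the computation of Otto and Villani \cite{OV00}, and we justify it with the calibration that shows that short normal geodesics minimize \cite[Ch.\ 4]{ABB20}. Lemma \ref{lem:hess} is Bakry's self-improvement argument \cite{Bak85}; see also \cite[Sec.\ 3]{Sav14} and \cite[Thm.\ 3.1]{Stu18}. The last step is the construction of Sussmann \cite{Sus73} and Stefan \cite{Ste74}. We prove each of these in the form we need.

The closest earlier work is \cite{RS23}. It also passes through the Bakry--\'Emery inequality, and it also concludes with flows that preserve the distribution, which it finds on the tangent cone. Our observation is that Bakry's estimate supplies such flows on $M$ itself, one for every test function, so that no blow-up is required. This is similar in spirit to the use of flows by Bru\`e and Semola \cite{BS20} to prove that $\rcd$ spaces have constant dimension.

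We do use that the measure is smooth and positive, and that the Hamiltonian is quadratic. Thus we recover neither the theorem of \cite{NP26} nor the recent one on sub-Finsler Carnot groups in \cite{MR26}.

\section{Preliminaries}

\subsection{Almost-Riemannian geometry}

Our reference is \cite[Ch.\ 3]{ABB20}. Throughout, $M$ is a connected smooth manifold without boundary. A \emph{sub-Riemannian structure} is a smooth morphism from a Euclidean vector bundle over $M$ to $TM$. It sends a local orthonormal frame to vector fields $X_1,\dots,X_k$, possibly linearly dependent, and these are required to satisfy \emph{H\"ormander's condition}: together with their iterated brackets, they span every tangent space. We set
\[
\D_p=\operatorname{span}\{X_1(p),\dots,X_k(p)\},\qquad \Z=\{p\in M\mid \D_p\neq T_pM\}.
\]
The norm $\|v\|=\min\{|c|\mid c\in\R^k,\ v=\sum_ic_iX_i(p)\}$ on $\D_p$ comes from a scalar product $g$. Almost-Riemannian structures are those for which the least possible $k$ is locally equal to $\dim M$. This restriction will play no role.

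For $f,h\in C^\infty(M)$, the horizontal gradient and the associated bilinear form are
\[
\nabla f=\sum_{i=1}^k(X_if)X_i,\qquad \Gamma(f,h)=dh(\nabla f)=\sum_{i=1}^k(X_if)(X_ih),\qquad\Gamma(f)=\Gamma(f,f).
\]
One has $g(\nabla f,v)=df(v)$ for $v\in\D_p$. In particular $\Gamma(f)=\|\nabla f\|^2$, and
\begin{equation}
\label{eq:D}
\D_p=\{\nabla f(p)\mid f\in C_c^\infty(M)\},\qquad \Gamma(f)(p)=0\iff d_pf|_{\D_p}=0.
\end{equation}
A measure $\m$ is \emph{smooth and positive} if its density in every chart is. Given such a measure, we put
\[
\Delta f=\operatorname{div}_\m\nabla f,\qquad \Gamma_2(f)=\tfrac12\Delta\Gamma(f)-\Gamma(f,\Delta f).
\]
The Leibniz rule reads $\Delta(fh)=f\Delta h+h\Delta f+2\Gamma(f,h)$.

\subsection{Distance and Hamiltonian flow}

An absolutely continuous curve is \emph{horizontal} if $\dot\gamma_t\in\D_{\gamma_t}$ for a.e.\ $t$, and $\di(p,q)$ is the infimum of $\int\|\dot\gamma_t\|\de t$ over the horizontal curves from $p$ to $q$. We use the following textbook facts \cite[Ch.\ 3]{ABB20}. The distance $\di$ is finite and induces the topology of $M$. If it is complete, closed balls are compact. Finally, a \emph{geodesic}, by which we mean a curve with $\di(\gamma_s,\gamma_t)=L|t-s|$ for some $L$ and all $s,t$, is horizontal with $\|\dot\gamma_t\|=L$ a.e.

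The next lemma is the method of characteristics.

\begin{lem}
\label{lem:HJ}
Let $u\in C_c^\infty(M)$. For $|t|$ smaller than some $\eps>0$ there are functions $u_t$ and diffeomorphisms $T_t$ of $M$, smooth jointly in $t$ and the point, such that $u_0=u$, $T_0=\mathrm{id}$ and
\begin{gather}
\partial_tu_t+\tfrac12\Gamma(u_t)=0,\qquad \partial_tT_t=\nabla u_t\circ T_t,\label{eq:HJ}\\
u_t\circ T_t=u+\tfrac t2\,\Gamma(u),\qquad\Gamma(u_t)\circ T_t=\Gamma(u).\label{eq:along}
\end{gather}
\end{lem}

\begin{proof}
Let $\vec H$ be the Hamiltonian vector field of $H(\lambda)=\frac12\sum_i\langle\lambda,X_i\rangle^2$ on $T^*M$. Put $\lambda_t(x)=e^{t\vec H}(d_xu)$, and let $T_t(x)$ be its base point. Zero covectors are fixed by the flow, so $T_t$ is the identity outside the compact support of $u$. Hence, for small $|t|$, it is well defined and is a diffeomorphism. Define $u_t$ by the first formula in \eqref{eq:along}.

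Let $\theta$ be the tautological $1$-form. As $H$ is quadratic on the fibers, Cartan's formula gives $\mathcal L_{\vec H}\theta=d(2H)-dH=dH$, whence $(e^{t\vec H})^*\theta=\theta+t\,dH$. Pulling back by $du$ we find $\lambda_t^*\theta=d(u_t\circ T_t)$, which means that $\lambda_t(x)=d_{T_t(x)}u_t$. Hamilton's equations now give the second formula in \eqref{eq:HJ}, and the conservation of $H$ gives the second in \eqref{eq:along}. Differentiating the definition of $u_t$ in $t$ yields $\partial_tu_t+\Gamma(u_t)=\frac12\Gamma(u_t)$.
\end{proof}

\section{The curvature-dimension condition}

From now on $M$ is a complete sub-Riemannian manifold and $\m$ is a smooth positive measure on it.

\subsection{\texorpdfstring{$\cd$}{CD} spaces}

Let $W_2$ be the Wasserstein distance, and set $\Ent(\rho\m)=\int\rho\log\rho\de\m$. An \emph{optimal geodesic plan} from $\mu_0$ to $\mu_1$ is a probability measure $\eta$ on geodesics $\gamma\colon[0,1]\to M$, under which $\gamma_0$ and $\gamma_1$ have laws $\mu_0$ and $\mu_1$, and $\int\di(\gamma_0,\gamma_1)^2\de\eta=W_2^2(\mu_0,\mu_1)$. The distortion coefficients are
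\[
\tau_{K,N}^{(t)}(r)=t^{\frac1N}\left(\frac{\sin\big(tr\sqrt{K/(N-1)}\big)}{\sin\big(r\sqrt{K/(N-1)}\big)}\right)^{1-\frac1N},
\]
with the usual conventions when $Kr^2\le0$ or $Kr^2\geq(N-1)\pi^2$.

\begin{defn}
Let $K\in\R$ and $N\in(1,\infty)$. The space $(M,\di,\m)$ is $\cd(K,N)$ if any two probability measures $\mu_0=\rho_0\m$ and $\mu_1=\rho_1\m$ with finite second moment are joined by an optimal geodesic plan $\eta$ such that $\gamma_t$ has a law $\mu_t=\rho_t\m$ and
\begin{equation}
\label{eq:CD}
\int\rho_t^{1-\frac1{N'}}\de\m\geq\int\Big[\tau_{K,N'}^{(1-t)}(r_\gamma)\,\rho_0(\gamma_0)^{-\frac1{N'}}+\tau_{K,N'}^{(t)}(r_\gamma)\,\rho_1(\gamma_1)^{-\frac1{N'}}\Big]\de\eta
\end{equation}
for all $t\in[0,1]$ and $N'\geq N$, where $r_\gamma=\di(\gamma_0,\gamma_1)$. For $N=\infty$ one considers endpoints of finite entropy, and asks instead that
\[
\Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\Ent(\mu_1)-\tfrac K2t(1-t)W_2^2(\mu_0,\mu_1).
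\]
\end{defn}

We need only one well-known consequence, valid for every $N\in(1,\infty]$ (cf.\ \cite[Prop.\ 1.6]{Stu06b}). If $\rho_0$ and $\rho_1$ are bounded and compactly supported, the plan $\eta$ satisfies
\begin{equation}
\label{eq:mid}
\Ent(\mu_{1/2})\leq\tfrac12\Ent(\mu_0)+\tfrac12\Ent(\mu_1)-\tfrac K8W_2^2(\mu_0,\mu_1).
\end{equation}
For $N<\infty$, take $t=\frac12$ in \eqref{eq:CD}, subtract both sides from $1$, multiply by $N'$ and let $N'\to\infty$. Since all the measures are supported in one compact set, the limit is computed from
\[
N'\Big(1-\int\rho^{1-\frac1{N'}}\de\m\Big)\nearrow\Ent(\rho\m),\qquad 2\tau_{K,N'}^{(1/2)}(r)=1+\frac{Kr^2}{8N'}+O\big((N')^{-2}\big),
\]
the expansion being uniform for bounded $r$.

\subsection{The Bakry--\'Emery inequality}

We now apply \eqref{eq:mid} to the transport given by Lemma \ref{lem:HJ}.

\begin{prop}
\label{prop:BE}
If $(M,\di,\m)$ is $\cd(K,N)$ for some $N\in(1,\infty]$, then
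\begin{equation}
\label{eq:BE}
\Gamma_2(u)\geq K\,\Gamma(u)\quad\text{on }M,\qquad\forall\,u\in C^\infty(M).
\end{equation}
\end{prop}

\begin{proof}
The claim is local, so we may take $u\in C_c^\infty(M)$. Let $u_t$, $T_t$ and $\eps$ be as in Lemma \ref{lem:HJ}. Let $\nu$ be the normalized restriction of $\m$ to a ball, and put
\[
\nu_t=(T_t)_\#\nu,\qquad E=\int\Gamma(u)\de\nu.
\]
Fix $0<a<\eps$. Let $\eta$ be an optimal geodesic plan from $\nu_{-a}$ to $\nu_a$ satisfying \eqref{eq:mid}, with its geodesics reparametrized on $[-a,a]$.

We first show that the midpoint of $\eta$ is $\nu$. For any geodesic $\gamma\colon[-a,a]\to M$, the first equation in \eqref{eq:HJ} gives
\begin{align*}
u_a(\gamma_a)-u_{-a}(\gamma_{-a})&=\int_{-a}^a\Big(g(\nabla u_t,\dot\gamma_t)-\tfrac12\|\nabla u_t\|^2\Big)\de t\\
&=\frac{\di(\gamma_{-a},\gamma_a)^2}{4a}-\frac12\int_{-a}^a\|\dot\gamma_t-\nabla u_t(\gamma_t)\|^2\de t.
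\end{align*}
By \eqref{eq:along}, the left-hand side has $\eta$-integral $\int u_a\de\nu_a-\int u_{-a}\de\nu_{-a}=aE$. Thus
\[
W_2^2(\nu_{-a},\nu_a)=4a^2E+2a\int\!\!\int_{-a}^a\|\dot\gamma_t-\nabla u_t(\gamma_t)\|^2\de t\de\eta.
\]
On the other hand $t\mapsto T_t(x)$ is horizontal with constant speed $\|\nabla u(x)\|$, so the coupling $(T_{-a},T_a)_\#\nu$ has cost at most $4a^2E$. It follows that $W_2^2(\nu_{-a},\nu_a)=4a^2E$, and that $\eta$-a.e.\ $\gamma$ solves $\dot\gamma_t=\nabla u_t(\gamma_t)$. For such a curve $\gamma_a=T_a(\gamma_0)$, hence the law of the midpoint $\gamma_0$ is $(T_a^{-1})_\#\nu_a=\nu$.

Now let $J_t$ be the Jacobian of $T_t$ with respect to $\m$. A change of variables gives $\Ent(\nu_t)=\Ent(\nu)-\int\log J_t\de\nu$, so \eqref{eq:mid} becomes
\[
\int\frac{\log J_a+\log J_{-a}}{a^2}\de\nu\leq-KE.
\]
We have $J_0=1$, and $\partial_t\log J_t=(\Delta u_t)\circ T_t$ by Liouville's formula. Therefore, by \eqref{eq:HJ}, the integrand converges uniformly as $a\to0$ to
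\[
\partial_t^2\log J_t\big|_{t=0}=-\tfrac12\Delta\Gamma(u)+\Gamma(u,\Delta u)=-\Gamma_2(u).
\]
So the continuous function $\Gamma_2(u)-K\Gamma(u)$ has nonnegative mean on every ball.
\end{proof}

\section{Flows of horizontal gradients preserve the distribution}

For $u,v\in C^\infty(M)$ we set
\[
Q_u(v)=2\Gamma\big(v,\Gamma(u,v)\big)-\Gamma\big(u,\Gamma(v)\big).
\]
On a Riemannian manifold this is $2\operatorname{Hess}u(\nabla v,\nabla v)$. The following estimate is due to Bakry. What matters here is that its first factor is a continuous function on all of $M$, including $\Z$.

\begin{lem}
\label{lem:hess}
If \eqref{eq:BE} holds, then for all $u,v\in C^\infty(M)$
\begin{equation}
\label{eq:hess}
|Q_u(v)|\leq2\sqrt{\Gamma_2(u)-K\Gamma(u)}\;\,\Gamma(v).
\end{equation}
\end{lem}

\begin{proof}
Fix $p\in M$. Subtracting a constant, we may assume $v(p)=0$. For $s\in\R$ let $w=u+\frac s2v^2$, so that
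\[
\Gamma(w)=\Gamma(u)+2sv\,\Gamma(u,v)+s^2v^2\,\Gamma(v),\qquad\Delta w=\Delta u+sv\,\Delta v+s\,\Gamma(v).
\]
At the point $p$ we have $dw=du$, and the Leibniz rule gives
\begin{align*}
\tfrac12\Delta\Gamma(w)&=\tfrac12\Delta\Gamma(u)+s\,\Gamma(u,v)\Delta v+2s\,\Gamma\big(v,\Gamma(u,v)\big)+s^2\,\Gamma(v)^2,\\
\Gamma(w,\Delta w)&=\Gamma(u,\Delta u)+s\,\Gamma(u,v)\Delta v+s\,\Gamma\big(u,\Gamma(v)\big).
\end{align*}
Hence \eqref{eq:BE} for $w$ says that, at $p$,
\[
\big(\Gamma_2(u)-K\Gamma(u)\big)+s\,Q_u(v)+s^2\,\Gamma(v)^2\geq0,\qquad\forall\,s\in\R.
\]
The discriminant of this polynomial in $s$ is therefore nonpositive.
\end{proof}

\begin{prop}
\label{prop:flow}
Assume \eqref{eq:BE}. Let $u\in C_c^\infty(M)$ and let $\phi_t$ be the flow of the vector field $\nabla u$. Then
\[
d_p\phi_t(\D_p)=\D_{\phi_t(p)},\qquad\forall\,p\in M,\ t\in\R.
\]
\end{prop}

\begin{proof}
Given $v\in C^\infty(M)$, put $v_t=v\circ\phi_{-t}$ and $b(t)=\Gamma(v_t)(\phi_t(p))$. Since $\partial_tv_t=-\Gamma(u,v_t)$, we have
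\[
b'(t)=\Big[\Gamma\big(u,\Gamma(v_t)\big)-2\Gamma\big(v_t,\Gamma(u,v_t)\big)\Big](\phi_t(p))=-Q_u(v_t)(\phi_t(p)).
\]
Lemma \ref{lem:hess} gives $|b'|\leq Cb$, with $C=2\max_M\sqrt{\Gamma_2(u)-K\Gamma(u)}$. By Gronwall's lemma, $b(0)=0$ if and only if $b(t)=0$. In view of \eqref{eq:D}, the covector $d_pv$ annihilates $\D_p$ if and only if it annihilates $(d_p\phi_t)^{-1}(\D_{\phi_t(p)})$. As $d_pv$ is arbitrary, the two subspaces coincide.
\end{proof}

\section{\texorpdfstring{$\cd$}{CD} sub-Riemannian manifolds have no singular points}

\begin{proof}[Proof of Theorems \ref{thm:MR} and \ref{thm:main}]
Suppose that $(M,\di,\m)$ is $\cd(K,N)$. Fix $p\in M$ and let $r=\dim\D_p$. By \eqref{eq:D} there are $f_1,\dots,f_r\in C_c^\infty(M)$ whose gradients at $p$ form a basis of $\D_p$. By Propositions \ref{prop:BE} and \ref{prop:flow}, the flows $\phi^1_t,\dots,\phi^r_t$ of these gradients preserve $\D$. The map
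\[
\Phi(t_1,\dots,t_r)=\phi^1_{t_1}\circ\dots\circ\phi^r_{t_r}(p)
\]
has injective differential at $0$, so it sends a small neighborhood of $0$ onto an $r$-dimensional submanifold $S\ni p$.

Each partial derivative $\partial_{t_j}\Phi$ is the image of a value of $\nabla f_j$ under the differential of $\phi^1_{t_1}\circ\dots\circ\phi^{j-1}_{t_{j-1}}$, and therefore lies in $\D$. Moreover $\dim\D_q=r$ for every $q\in S$, because the flows preserve the rank. Hence $T_qS=\D_q$ for all $q\in S$. The fields $X_1,\dots,X_k$ are thus tangent to $S$, and so are all their iterated brackets. H\"ormander's condition gives $T_pM=T_pS=\D_p$.

This proves Theorem \ref{thm:main}. The manifolds in Theorem \ref{thm:MR} are complete sub-Riemannian manifolds with $\Z\neq\emptyset$, so that theorem follows.
\end{proof}

\begin{rmk}
For the two classes in Theorem \ref{thm:MR}, one can also stop at Lemma \ref{lem:hess}, at the price of using a normal form. Near a singular point there are coordinates $(x,z_1,\dots,z_n)$ centered at it and a frame $\partial_x$, $\sum_ja_{ij}\partial_{z_j}$ $(i=1,\dots,n)$, such that $b=\sum_ia_{in}^2$ vanishes at the origin but not at the nearby points of the $x$-axis. This is immediate from the definition in the strongly regular case \cite[Sec.\ 6]{MR23}, and it follows from \cite[Lem.\ 17]{ABS08} in dimension $2$. With $u=x$ and $v=z_n$, inequality \eqref{eq:hess} gives $|\partial_xb|\leq Cb$ near the origin, which contradicts Gronwall's lemma.
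\end{rmk}

\begin{example}
On the Grushin plane, generated by $\partial_x$ and $x\partial_z$ and equipped with the Lebesgue measure, the test function in Lemma \ref{lem:hess} is $w=x+\frac s2z^2$. At the point $(\bar x,0)$ one finds $\Gamma(w)=1$ and $\Gamma_2(w)=s^2\bar x^4-2s\bar x$. The choice $s=\bar x^{-3}$ gives $\Gamma_2(w)=-\bar x^{-2}$, which is unbounded below as $\bar x\to0$. This is the same rate of divergence as that of the one-dimensional densities in \cite[Sec.\ 5]{MR23}.
\end{example}

\end{document}
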